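# Time-Optimal Preparation of Critical States With a Bounded Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Critical ground states of light-matter systems are valuable for sensing, but the closing energy gap makes them slow to reach. We determine how quickly they can be prepared in the quantum Rabi model, and in the Dicke model with a fixed number $N$ of atoms, when the only control is a bounded coupling strength. As the atom-to-cavity frequency ratio $\eta=\Omega/\omega$ grows, the best fidelity over all controls converges to an explicit function of the rescaled duration. Every fidelity below one is attainable, and the minimum time is $\omega T\simeq C(N\eta)^{-1/6}$ with an exactly determined $C$. Preparation therefore becomes faster as the gap closes. By contrast, smooth ramps with a bounded quadratic drive, such as those recently optimized by deep reinforcement learning, need a time at least of order $\ln\eta$. The results are asymptotic in $\eta$ and are proved for the full Hamiltonian, without a rotating-wave approximation.

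***Introduction.***—The quantum Rabi model (QRM) undergoes a superradiant phase transition as $\eta\to\infty$ [1], and its ground state near the transition is a resource for metrology [2]. At the critical coupling this state is non-Gaussian, its width grows as $\eta^{1/6}$, and the gap above it closes as $\eta^{-1/3}$. The natural adiabatic time scale is thus $\omega T\sim\eta^{1/3}$. The inverse gap remains the usual benchmark for preparing critical probes [3].

Several faster methods are known. Numerically optimized bang-bang protocols beat the inverse gap in the Lipkin-Meshkov-Glick model [4]. In the quadratic approximation to the QRM, a bang-off protocol takes a time logarithmic in the width of the target [5]. Counterdiabatic and related schemes shorten the evolution by adding auxiliary Hamiltonians [6,7].

Recently, Yu *et al.* [8] used deep reinforcement learning to combine a smooth coupling ramp with a drive proportional to $(a+a^\dagger)^2$. They reported fidelity $0.9991$ at $\omega T=3.79$ for the QRM with $\eta=10^4$, and $0.9953$ at $\omega T=3.03$ for a four-atom Dicke model. These results leave open which fidelities are possible in a given time, and how the shortest time depends on $\eta$.

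In this Letter, we answer both questions at large $\eta$. We construct a protocol that needs no drive, reaches any fidelity below one, and lasts $\omega T=O(\eta^{-1/6})$. A speed limit matches it, including the constant, at every fidelity. The extra resource compared with Ref. [8] is bandwidth: the coupling is modulated at the atomic frequency.

The construction draws on known tools: scaling solutions for expanding traps [9], average Hamiltonian theory [10], quantum signal processing (QSP) [11,12], and the reshaping of wave functions by phase kicks and free flight [13]. Rabi pulses have been used for squeezing [14] and, through QSP, for oscillator phase gates [15,16]. Such gates treat the oscillator as static during a pulse sequence. Here QSP runs in a frame that expands with the wave packet, so that it can supply the largest available force continuously.

***Physical model and method.***—We consider
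$$H[g]=\omega a^\dagger a+\Omega J_z+g\sqrt{\omega\Omega/N}\,(a+a^\dagger)J_x ,$$
where $J_\nu=\frac12\sum_{k=1}^N\sigma_\nu^{(k)}$. The QRM is the case $N=1$, and the critical coupling is $g=1$. Setting $\omega=1$, $x=(a+a^\dagger)/\sqrt2$, and dropping a constant gives
$$H[g]=\tfrac12(p^2+x^2)+\eta J_z+2g\lambda xJ_x,\qquad L=(2N\eta)^{1/6},\qquad \lambda=\frac{L^3}{2N}. \tag{1}$$
The length $L$ is the width scale of the critical state.

Fix $N$, a coupling bound $g_m>0$, and an initial coupling $0\le g_0<1$ with $g_0\le g_m$. The system starts in the ground state of $H[g_0]$, and the target $\Phi_c$ is the ground state of $H[1]$. As in Ref. [8], the fidelity is $F=|\langle\Phi_c|\psi(T)\rangle|$. Let $F_*(T)$ be its supremum over all piecewise continuous controls with $0\le g(t)\le g_m$. It is nondecreasing in $T$, since one can first wait at $g_0$.

Let $\phi(y)$ be the positive normalized ground state of $-\partial_y^2+y^4$.

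**Theorem.** *For every $s>0$,*
$$\lim_{\eta\to\infty}F_*(s/L)^2=\int_{-R}^{R}\phi(y)^2\,dy,\qquad R=\frac{g_ms^2}{8\pi}. \tag{2}$$
*The limit is unchanged if one also allows drives*
$$v_1(t)\,x+v_2(t)\,x^2+v_3(t)J_z+v_4(t)J_x \tag{3}$$
*with $|v_i|\le\Lambda$ for a fixed $\Lambda$.*

The right side of Eq. (2) increases continuously and strictly from 0 to 1. Hence the minimum time to reach a fidelity $F\in(0,1)$ is
$$\omega T_*=[1+o(1)]\sqrt{\frac{8\pi R_F}{g_m}}\;(2N\eta)^{-1/6},\qquad \int_{-R_F}^{R_F}\phi^2\,dy=F^2 . \tag{4}$$

The formula has a mechanical meaning. Averaged over an atomic period, the largest force the atoms can exert on the oscillator is
$$A=g_mN\lambda/\pi=g_mL^3/(2\pi).$$
A particle that starts and ends at rest under such a force travels at most $AT^2/4=RL$. The theorem says that the part of the target within this distance can be assembled coherently, and that the rest is out of reach.

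The proof uses four lemmas. Lemmas 1, 2 and 4 are proved in the Supplemental Material below. All limits are taken as $L\to\infty$, and $|\!\Downarrow\rangle$ is the state with every atom down.

**Lemma 1 (end states).** *Up to phases and errors that vanish in norm, the initial and target states are*
$$\phi_0(x)|\!\Downarrow\rangle\quad\text{and}\quad L^{-1/2}\phi(x/L)|\!\Downarrow\rangle, \tag{5}$$
*where $\phi_0\propto\exp(-\sqrt{1-g_0^2}\,x^2/2)$.*

The evolution is unitary, so we may use these product states for every control.

Pass to the interaction picture of $\eta J_z$, which changes $|\!\Downarrow\rangle$ only by a phase, and write $\sigma(u)=\sigma_x\cos u-\sigma_y\sin u$. For a positive scale $b(t)$, put
$$\psi(x,t)=b^{-1/2}e^{i\dot bx^2/2b}\,\xi(q,t),\qquad q=x/b .$$
Substitution gives the exact equation
$$i\partial_t\xi=\Big[-\frac{\partial_q^2}{2b^2}+\frac{b(\ddot b+b)}2q^2+\lambda g\,b\,q\sum_k\sigma^{(k)}(\eta t)\Big]\xi . \tag{6}$$
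When $\dot b=0$, we say that the system is in the state $\xi$ *at scale $b$*. The plan is to make the third term of Eq. (6) cancel the second, while the first has almost no time to act.

Set $n=L^{1/8}$. The next lemma synthesizes a position-dependent rotation of one atom at almost the full force $A$.

**Lemma 2 (pulse blocks).** *Fix $\epsilon\in(0,1)$ and $Q>0$. Fix also a family of smooth odd real functions $W$ with a common compact support, common bounds on derivatives of each order, and $|W'|\le1-\epsilon$. There is a constant $\rho\in[1-\epsilon,1]$ such that, for each $\beta\in[L^{-1},L]$, some duration*
$$\tau=[1+o(1)]\,\frac{Nn}{\rho A\beta},$$
*independent of $W$, has the following property. For any $W$ in the family, any $\nu\in\{x,y\}$ and any starting time, there is a waveform $G(t)\in\{0,g_m\}$ for which the propagator of*
$$i\partial_tU=\lambda\beta q\,G(t)\,\sigma(\eta t)\,U$$
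*equals $e^{-inW(q)\sigma_\nu}+O(\tau)$ at the end of the block. Throughout the block, $\|\partial_q^lU\|=O(n^l)$ for $l=1,2$. All estimates are uniform in $\beta$, $W$ and $|q|\le Q$.*

Because $W$ is odd while the potential in Eq. (6) is even, we polarize the atoms oppositely on the two half-lines:
$$K=e^{i\frac\pi2\operatorname{sgn}(q)J_y},\qquad \chi(q)=K|\!\Downarrow\rangle,\qquad 2J_x\chi=N\operatorname{sgn}(q)\,\chi . \tag{7}$$

**Lemma 3 (dilation).** *Let $f$ be smooth, supported in $[-Q,Q]$, and zero near $q=0$. Let $\epsilon\in(0,1)$ and $b_0,b_1\in[L^{-3/4},L]$. An admissible $g(t)$ carries $f\chi$ at scale $b_0$ to $f\chi$ at scale $b_1$, with norm error $O(L^{-1/8})$, in time at most*
$$2(1-\epsilon)^{-2}\sqrt{Q|b_1-b_0|/A}+o(1/L).$$

*Proof.* Put $c=(1-\epsilon)^4A/Q$. Move $b$ from $b_0$ to $b_1$, starting and ending at rest, with $|\ddot b|=c$ and one sign change at the midpoint. This takes a time $2\sqrt{|b_1-b_0|/c}$. Afterwards keep $b$ constant.

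Cover the motion by consecutive blocks from Lemma 2. If block $j$ starts at scale $\bar b_j$, use $\beta_j=(1-\epsilon)\bar b_j$. Its duration is $\tau_j=O(n/L^3\bar b_j)$, so the last block overruns the motion by $o(1/L)$.

Since $\dot b^2\le2cb$, the relative change of $b$ within a block is $O(n(L\bar b_j)^{-3/2})=O(L^{-1/4})$. Thus $b(t)\ge\beta_j$ for large $L$, and the control
$$g(t)=G(t)\,\beta_j/b(t)$$
is admissible. With this choice, the third term of Eq. (6) is exactly the generator of $U^{\otimes N}$.

Choose an odd, smooth, compactly supported $W_0$ that equals $q|q|/2Q$ on the support of $f$ and satisfies $|W_0'|\le1+\epsilon$. Define
$$\mu_j=\frac{Q}{Nn}\int_{\text{block }j}b(\ddot b+b)\,dt .$$
Because $b=o(c)$,
$$|\mu_j|\le[1+o(1)]\frac{Qc}{\rho A(1-\epsilon)}\le[1+o(1)](1-\epsilon)^2 .$$
For large $L$, the function $W=-\mu_jW_0$ therefore satisfies $|W'|\le1-\epsilon$, and we apply Lemma 2 to it with $\nu=x$. By Eq. (7), the block multiplies $f\chi$ by $e^{iNn\mu_jq^2/2Q}$, with error $O(\tau_j)$. This cancels the phase produced by the second term of Eq. (6).

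It remains to bound the kinetic term. Within each block, use the approximate solution
$$\tilde\xi=\exp\Big[-\frac{iq^2}2\int^t b(\ddot b+b)\,dt'\Big]\,U^{\otimes N}f\chi,$$
restarted from $f\chi$. It solves Eq. (6) without that term, and $\|\partial_q^2\tilde\xi\|=O(n^2)$. Duhamel's formula and unitarity bound the total error by
$$O\Big(\sum_j\tau_j+n^2\int\frac{dt}{b^2}\Big).$$
The sum is $O(1/L)$. With $t$ measured from the end of the motion where $b$ is smallest, $b\ge b_{\min}+ct^2/8$. The integral over the motion is therefore $O(c^{-1/2}b_{\min}^{-3/2})=O(L^{-3/8})$, and the overrun adds only $O(L^{-5/8})$. Since $n^2=L^{1/4}$, the lemma follows. ∎

Dilation preserves the profile of the wave packet. The non-Gaussian profile is produced separately, at a small scale where this takes negligible time.

**Lemma 4 (shaping).** *Each of the following operations can be carried out in time $o(1/L)$, to any fixed accuracy, for all large $L$:*

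*(i) applying $K$ or $K^{-1}$ to a fixed state at any of the scales $L^{-3/4}$, $1$, $L$;*

*(ii) converting $f_0|\!\Downarrow\rangle$ into $f_1|\!\Downarrow\rangle$ at scale $L^{-3/4}$, for any fixed nonnegative, even, normalized $f_0,f_1$.*

***Application: quantum Rabi and Dicke models.***—We now show that the fidelity in Eq. (2) is attainable with the coupling alone. Choose smooth, even, nonnegative, normalized functions $f_0,f_1$ that have compact support and vanish near zero. Take $f_0$ close to $\phi_0$. Take $f_1$ close to the normalized restriction of $\phi$ to $[-R,R]$, with support in $[-Q,Q]$ for some $Q<R$. Choose $\epsilon$ so that $Q<(1-\epsilon)^4R$.

The protocol has five steps.

1. Apply $K$ at scale 1.
2. Contract the state to scale $L^{-3/4}$ using Lemma 3.
3. Apply $K^{-1}$, convert $f_0$ into $f_1$, and apply $K$.
4. Expand the state to scale $L$ using Lemma 3.
5. Apply $K^{-1}$.

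Step 2 takes a time $O(L^{-3/2})+o(1/L)$, and steps 1, 3 and 5 take $o(1/L)$. Step 4 takes at most
$$(1-\epsilon)^{-2}\sqrt{Q/R}\;\frac sL+o(1/L).$$
The total is less than $s/L$ for large $L$.

The output is $L^{-1/2}f_1(x/L)|\!\Downarrow\rangle$, up to $\|f_0-\phi_0\|$, the accuracies chosen in Lemma 4, and a term $o(1)$. Letting $L\to\infty$ and then improving these approximations gives
$$\liminf F_*(s/L)\ge\Big(\int_{-R}^R\phi^2\,dy\Big)^{1/2}.$$
The argument applies to the QRM and to every fixed $N$. It also allows $g_m<1$, in which case the Hamiltonian never reaches the critical coupling during the preparation.

***Analysis of the speed limit.***—For the reverse inequality, return to the laboratory frame and allow any control, including the drives (3). Let $T=s/L$. All estimates below are uniform in the control. The Heisenberg equations are
$$\dot x=p,\qquad \dot p=-(1+2v_2)x-v_1-2g\lambda J_x .$$
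Starting from the initial state in Eq. (5), they give, for $t\le T$,
$$\|x\psi\|=O(L),\qquad\|p\psi\|=O(L^2). \tag{8}$$

Let $z$ solve $\ddot z=-(1+2v_2)z$ with $z(T/2)=0$ and $\dot z(T/2)=-1$. Then
$$z=(T/2-t)[1+O(T^2)],\qquad \dot z=-1+O(T^2).$$
The quadrature $Y(t)=zp-\dot zx$ is conserved by the quadratic part of the Hamiltonian and translated by the part linear in $x$.

We follow $Y$ with a moving cutoff, as in maximal-velocity estimates [17]. Fix $\delta>0$ and a smooth nondecreasing function $\zeta$ that equals 0 on $(-\infty,0]$ and 1 on $[1,\infty)$. For either sign, define
$$r(t)=\delta L+A\int_0^t|z|\,dt',\qquad Z=\zeta\Big(\frac{\pm Y-r}{\delta L}\Big),\qquad B=\frac1{\delta L}\,\zeta'\Big(\frac{\pm Y-r}{\delta L}\Big)\ge0 .$$
Since $[x,Y]=iz$, we have exactly
$$\frac{d}{dt}\langle Z\rangle=\big\langle B\,[\mp z(v_1+2g\lambda J_x)-A|z|]\big\rangle .$$
Introduce $w=2ze^{-i\eta t}\langle BJ_+\rangle$ and $w_0=|z|\langle B\rangle$, where $J_+=J_x+iJ_y$. Then
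$$\frac{d}{dt}\langle Z\rangle=\mp\lambda g\operatorname{Re}(we^{i\eta t})-Aw_0+O(L^{-2}). \tag{9}$$
The operator $B$ is nonnegative and commutes with the spins, so $|w|\le Nw_0$.

Both $w$ and $w_0$ vary slowly. Indeed, $|z|$ and $\|B\|$ are $O(1/L)$, and the total Heisenberg derivative of $B$ has norm $O(1)$. By Eq. (8), the Heisenberg derivative of $e^{-i\eta t}J_+$, applied to $\psi$, has norm $O(L^4)$. Hence $|\dot w|+|\dot w_0|=O(L^2)$.

Freezing $w$ and $w_0$ over one atomic period $2\pi/\eta=O(L^{-6})$ thus changes the right side of Eq. (9) by $O(1/L)$. The positive part of a cosine has mean $1/\pi$. The period average of the two frozen terms is therefore at most
$$\lambda g_m|w|/\pi-Aw_0\le0 .$$
A final incomplete period contributes $O(L^{-5})$. Summing over periods gives
$$\langle Z\rangle_T\le\langle Z\rangle_0+O(L^{-2})=O(L^{-2}),$$
where the last step is Chebyshev's inequality for $Y(0)$.

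Now $r(T)=[R+\delta+o(1)]L$. Let $\Pi$ be the spectral projector onto $|Y(T)|\le(R+3\delta)L$. Using both signs, we have shown that $\|(1-\Pi)\psi(T)\|\to0$.

In the variable $y=x/L$, we have $Y(T)/L=[1+o(1)]y+O(L^{-3})p_y$. Its distribution in the target state therefore converges to $\phi^2dy$. Consequently,
$$F\le\|\Pi\Phi_c\|+\|(1-\Pi)\psi(T)\|\le\Big(\int_{|y|\le R+3\delta}\phi^2\,dy\Big)^{1/2}+o(1).$$
Letting $\delta\to0$ completes the proof of the theorem. ∎

Even atomic drives of unlimited strength shorten the time only by a factor $\sqrt\pi$: with such drives, Eq. (2) holds with $R=g_ms^2/8$. For the speed limit, take $A=g_mN\lambda$, so that Eq. (9) is at most $O(L^{-2})$ without averaging. For attainability, use a $J_z$ drive to set each pulse axis quickly and then to cancel the precession. The elementary pulses in Lemma 2 are then exact and use arbitrarily nearly this larger force.

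Slow control of the coupling cannot give such speeds.

**Proposition.** *Suppose that $0\le g\le g_m$, that $g$ has total variation $\mathcal V$, and that the only drive is $v_2x^2$ with $|v_2|\le\Lambda$. If the fidelity stays bounded away from zero as $\eta\to\infty$, then*
$$2(g_m^2+\Lambda)\,T+\sqrt2\,\mathcal V\ge\tfrac13\ln\eta-O(1). \tag{10}$$

The proof is in the Supplemental Material. A quadratic ramp within these bounds has $\mathcal V\le2g_m$. With bounded drive amplitude, the ansatz retained in Ref. [8] therefore needs a time at least of order $\ln\eta$, however it is trained. The same holds for bang-bang protocols with a fixed number of switches.

***Analysis of noises.***—Consider Lindblad operators $C_k$ and put $\Gamma=\sum_kC_k^\dagger C_k$. Let $e$ be the difference between the unnormalized no-jump state and the ideal state $\psi$. Then
$$\frac d{dt}\|e\|^2=-\operatorname{Re}\langle e|\Gamma|e+\psi\rangle\le\tfrac14\langle\psi|\Gamma|\psi\rangle .$$
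The density matrix dominates its no-jump part, so the fidelity falls by at most $\|e(T)\|$. For photon loss at rate $\kappa$, and atomic decay or dephasing at rate $\gamma$, Eq. (8) gives
$$\|e(T)\|^2=O(\kappa L^3+\gamma/L).$$
Atomic noise of fixed strength is thus asymptotically harmless. Photon loss is more demanding, because the photon number reaches order $L^4$ during the expansion. Our bound guarantees negligible loss when $\kappa=o(\eta^{-1/2})$.

By Duhamel's formula and Eq. (8), a control error $\delta g(t)$ changes the state by $O(L^3\sup|\delta g|)$. An amplitude precision of $o(\eta^{-1/2})$ is therefore sufficient.

***Discussions and conclusions.***—We have found the asymptotically optimal fidelity-time curve for critical state preparation in the Rabi and finite Dicke models. With a bounded coupling as the only control, the minimum time scales as $\eta^{-1/6}$. This compares with $\eta^{1/3}$ for the inverse gap and at least $\ln\eta$ for smooth ramps with a bounded quadratic drive.

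The constant in Eq. (4) is moderate. The Supplemental Material shows that $R_{0.9999}\le2.3$, so for $g_m=1$ the leading term is below $7.7/L$ at $F=0.9999$. Both examples of Ref. [8] have $N\eta=10^4$, where this is below $1.5$. That figure only evaluates the limiting formula. Our error estimates converge slowly, and they do not certify a fidelity at $N\eta=10^4$.

The protocol also uses $O(\eta^{5/6})$ pulses timed to the atomic precession, and it assumes that the model (1) remains valid at large photon numbers. Finding the optimum at finite $\eta$, with limited bandwidth and photon loss, remains open.

## Supplemental Material

### S1. End states: proof of Lemma 1

Take $(g,\ell)=(g_0,1)$ or $(1,L)$. Let $\upsilon(x)$ be the real, normalized lowest eigenvector of $\eta J_z+2g\lambda xJ_x$, continuous in $x$, with $\upsilon(0)=|\!\Downarrow\rangle$. It satisfies $\|\upsilon'\|=O(L^{-3})$ and is separated from the other levels by at least $\eta$. Hence
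$$H+\frac{N\eta}2\ge\frac{p^2}2+V(x)+\eta\,(1-|\upsilon\rangle\langle\upsilon|),$$
$$V(x)=\frac{x^2}2-\frac{L^6}4\Big(\sqrt{1+4g^2x^2/L^6}-1\Big).$$
The function $V$ is nondecreasing in $|x|$, and
$$0\le V\le\frac{(1-g^2)x^2}2+\frac{x^4}{2L^6}.$$
Moreover, $2\ell^2V(\ell y)$ converges locally uniformly to $V_\infty=(1-g_0^2)y^2$ or $y^4$, respectively.

Let $e_0$ be the ground energy of $-\partial_y^2+V_\infty$. Its ground state, rescaled by $\ell$ and multiplied by $\upsilon$, is a trial state. It shows that the ground energy of $2\ell^2(H+N\eta/2)$ is at most $e_0+o(1)$.

Let $\Psi$ be a true ground state and put $f=\langle\upsilon|\Psi\rangle$. The operator inequality gives $\|\Psi-f\upsilon\|\to0$. Also, $|f|\le|\Psi|$ pointwise and $\|f'\|\le\|\Psi'\|+O(L^{-3})$. Thus $\tilde f(y)=\ell^{1/2}f(\ell y)$ satisfies $\|\tilde f\|\to1$ and
$$\|\tilde f'\|^2+\int2\ell^2V(\ell y)|\tilde f|^2dy\le e_0+o(1).$$
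These functions are bounded in $H^1$. They are tight because the potentials are monotone and $V_\infty$ is confining. They are therefore precompact in $L^2$.

By lower semicontinuity, every limit point is the unique ground state of $-\partial_y^2+V_\infty$, up to a phase. Finally, $\upsilon(\ell y)\to|\!\Downarrow\rangle$ pointwise, and dominated convergence gives Eq. (5). ∎

### S2. Pulse blocks: proof of Lemma 2

*Elementary pulses.* Fix an integer $m\ge2$ and define $\alpha\in(0,\pi/4)$ by $\sin2\alpha=\pi/2m$. Work in the variable $u=\eta t$, and choose an axis angle $\varphi$.

Set $G=g_m$ on $2m$ intervals of length $\pi$, one in each of $2m$ successive periods, and $G=0$ elsewhere. Center the first $m$ intervals at $\varphi+\alpha$ and the last $m$ at $\varphi-\alpha$, modulo $2\pi$. For every $\varphi$, this pattern fits in any time window of length $\tau_0=2\pi(2m+1)/\eta$.

An interval centered at $\varphi'$ has $\int\sigma(u)du=2\sigma(\varphi')$. Since $\lambda/\eta=L^{-3}$, the first Magnus term is $-i\theta q\,\sigma(\varphi)$, with
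$$\theta=4mg_m\cos\alpha\;\beta L^{-3}=O(L^{-2}).$$

The second Magnus term is proportional to the integral of $G(u_1)G(u_2)\sin(u_1-u_2)$ over $u_2<u_1$. In units of $g_m^2$, each interval contributes $\pi$. A pair of intervals from the same group contributes zero, and a pair from different groups contributes $-4\sin2\alpha$. The total is
$$2m\pi-4m^2\sin2\alpha=0,$$
so the Bloch-Siegert term cancels.

The remainder is $O((\beta L^{-3})^3)=O(L^{-6})=O(\tau_0)$. Each window therefore implements
$$e^{-i\theta q\sigma(\varphi)}+O(\tau_0),\qquad \frac\theta{\tau_0}=\frac{\rho A\beta}N,\qquad \rho=\frac{2m\cos\alpha}{2m+1}. \tag{S1}$$
Choose $m$ so that $\rho\ge1-\epsilon$.

*Polynomial approximation.* Let $d$ be the smallest even integer with $d\ge n/\theta$, and set $\tau=d\tau_0$. This is the duration stated in the lemma.

Put $E(q)=e^{-inW(q)}$. For large $L$, both $[-Q,Q]$ and the support of $E-1$ lie inside $|q|<\pi/2\theta$. Extend $E$ from that interval periodically, and write
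$$E(q)=\sum_{l\text{ even}}c_le^{-il\theta q}.$$
The coefficients are real because $E(-q)=\overline{E(q)}$. For $k=l\theta\neq0$, one integration by parts gives
$$c_l=\frac\theta\pi\,\frac nk\int W'(q)\,e^{ik[q-(n/k)W(q)]}\,dq .$$
If $|l|>d$, then $|k|>n$. The expression in square brackets then has derivative at least $\epsilon$, and its derivatives of every order are uniformly bounded. Repeated integration by parts gives $|c_l|=O(\theta|k|^{-M})$ for every $M$.

Truncating the series at $|l|\le d$ thus causes a uniform error $O(n^{1-M})$. Take $M=65$ and divide the truncated series by one plus its error. The result is a real Laurent polynomial $P$, with only even powers and degree at most $d$, such that $|P|\le1$ on the unit circle and
$$|P(e^{-i\theta q})-E(q)|=O(L^{-8}).$$

*Signal processing.* We use the following QSP theorem [11], in the form given in Ref. [12] with the $x$ and $z$ axes interchanged. Let $P$ be a real Laurent polynomial of degree at most $d$ and parity $d\bmod2$, with $|P|\le1$ on the unit circle. Then there are real angles $\gamma_0,\dots,\gamma_d$ such that
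$$\mathcal U(\vartheta)=e^{i\gamma_0\sigma_z}\prod_{j=1}^d\big(e^{-i\vartheta\sigma_x}e^{i\gamma_j\sigma_z}\big)$$
satisfies $\langle+|\mathcal U(\vartheta)|+\rangle=P(e^{-i\vartheta})$, where $\sigma_x|+\rangle=|+\rangle$.

Since $\mathcal U\in SU(2)$,
$$\|\mathcal U(\theta q)-e^{-inW(q)\sigma_x}\|^2=2-2\operatorname{Re}(P\bar E)=O(L^{-8}).$$
In particular, $\mathcal U(0)=1+O(L^{-4})$, because $W(0)=0$.

Moving all $z$ rotations to the right shows that $\mathcal U(\theta q)\,\mathcal U(0)^{-1}$ is a product of $d$ factors $e^{-i\theta q\sigma(\varphi_j)}$. Implement them in $d$ successive windows using Eq. (S1). The total error is $O(\tau+L^{-4})=O(\tau)$. Shifting every $\varphi_j$ by $-\pi/2$ gives the case $\nu=y$.

Finally, differentiating the propagator in $q$ gives $\|\partial_q^lU\|\le(\lambda\beta g_m\tau)^l=O(n^l)$. ∎

### S3. Shaping: proof of Lemma 4

Call a unitary *fast* at a given scale if it can be applied to each fixed $\xi$, to any fixed accuracy, in time $o(1/L)$, from any starting time. Products of fast unitaries are fast. So are unitaries that are strong limits of fast ones.

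*Spin rotations.* Let $W$ be a fixed smooth, odd, compactly supported function. Apply Lemma 2 to $W/n$, with constant $b=\beta\in[L^{-3/4},L]$. The duration is $\tau=O(n/L^3b)=o(1/L)$. For smooth compactly supported $\xi$, the first two terms of Eq. (6) cause an error
$$O\big(\tau(n^2/b^2+b^2)\big)=o(1).$$
By density, $e^{-2iW(q)J_\nu}$ is fast for $\nu=x,y$. Dominated convergence extends this to every bounded measurable odd $W$. This proves part (i).

*Phases and free flight.* For a bounded even function $S$, the fast unitary
$$K^{-1}e^{2i\operatorname{sgn}(q)S(q)J_x/N}K$$
multiplies any state $f|\!\Downarrow\rangle$ by $e^{iS}$.

At $b=L^{-3/4}$, waiting with $g=0$ for a time $hb^2=o(1/L)$ implements $e^{-ih(p_q^2+b^4q^2)/2}$. This converges strongly to $e^{-ihp_q^2/2}$. Free flight with any fixed $h>0$ is therefore fast at this scale.

*Transport.* By approximation, we may assume that $f_0,f_1$ are smooth, even, strictly positive and normalized, and that they equal the same small Gaussian outside a compact set. Define $X$ by
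$$\int_0^qf_0^2=\int_0^{X(q)}f_1^2 .$$
It is an odd increasing diffeomorphism that equals the identity outside a compact set. The same is true of $X_u(q)=q+u[X(q)-q]$ for $0\le u\le1$. Set
$$S_0(q)=\int_0^q[X(q')-q']\,dq',\qquad S_u(X_u(q))=S_0(q)+\frac u2S_0'(q)^2,\qquad f_u(X_u(q))=\frac{f_0(q)}{\sqrt{X_u'(q)}}.$$
At $u=1$ this definition reproduces $f_1$. The functions $S_u$ are even and bounded, and the method of characteristics gives
$$\partial_uS_u+\tfrac12(S_u')^2=0,\qquad \partial_uf_u+S_u'f_u'+\tfrac12S_u''f_u=0 .$$
Thus $e^{iS_u/h}f_u$ solves $i\partial_u\xi=\frac h2p_q^2\xi$ up to a residual of norm $\frac h2\|f_u''\|$. It follows that
$$\big\|e^{-iS_1/h}\,e^{-ihp_q^2/2}\,e^{iS_0/h}f_0-f_1\big\|\le\frac h2\sup_u\|f_u''\| .$$
Choosing $h$ small and fixed proves part (ii). ∎

### S4. Slow ramps: proof of the Proposition

Put $n_s=J_z+N/2$. The Cauchy-Schwarz inequality gives
$$|2\lambda\langle xJ_x\rangle|\le2\lambda\|x\psi\|\sum_k\|\sigma_-^{(k)}\psi\|\le\sqrt2\,\|x\psi\|\,\langle\eta n_s\rangle^{1/2}.$$
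Hence the operator $\mathcal E=H[g]+N\eta/2+g_m^2x^2$ satisfies
$$\mathcal E\ge\tfrac12(p^2+x^2+\eta n_s),\qquad |2\lambda\langle xJ_x\rangle|\le\sqrt2\,\langle\mathcal E\rangle .$$
Along the evolution,
$$\frac d{dt}\langle\mathcal E\rangle=2\lambda\dot g\langle xJ_x\rangle+(g_m^2-v_2)\langle xp+px\rangle\le\big[\sqrt2|\dot g|+2(g_m^2+\Lambda)\big]\langle\mathcal E\rangle .$$
A jump $\Delta g$ multiplies $\langle\mathcal E\rangle$ by at most $1+\sqrt2|\Delta g|$. The initial state in Eq. (5) has $\langle\mathcal E\rangle=O(1)$, so
$$\langle x^2\rangle_T\le C\exp\big[2(g_m^2+\Lambda)T+\sqrt2\,\mathcal V\big].$$

If $\langle x^2\rangle_T=o(L^2)$, the state concentrates on $|x|=o(L)$, and its overlap with the target vanishes. A fidelity bounded away from zero therefore requires $\langle x^2\rangle_T\ge c'L^2$ for some $c'>0$. Taking logarithms gives Eq. (10). ∎

### S5. A bound on $R_F$

A Gaussian trial state bounds the quartic ground energy by $e_0\le\frac34\,3^{1/3}<1.09$. The function $\phi$ is even and decreases for $y>0$, so $\phi(1.1)^2\le1/2.2$.

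For $y\ge1.1$, multiply $\phi''=(y^4-e_0)\phi$ by $\phi'$ and integrate from $y$ to infinity. This gives
$$-\phi'/\phi\ge\sqrt{y^4-e_0}\ge y^2-1.09/y^2 .$$
The integral of the last expression from $1.1$ to $2.3$ exceeds $3.09$, and its value for $y\ge2.3$ exceeds $5.08$. Therefore
$$\int_{|y|>2.3}\phi^2dy\le\frac{e^{-6.18}}{2.2\times5.08}<1.9\times10^{-4}<1-0.9999^2,$$
and $R_{0.9999}\le2.3$.

## References

[1] M.-J. Hwang, R. Puebla, and M. B. Plenio, Phys. Rev. Lett. **115**, 180404 (2015).

[2] L. Garbe, M. Bina, A. Keller, M. G. A. Paris, and S. Felicetti, Phys. Rev. Lett. **124**, 120504 (2020).

[3] E. L. André, V. Izquierdo, R. Puig, J. Calsamiglia, and M. Perarnau-Llobet, *Reaching the limits of ground-state metrology with many-body probes*, arXiv:2610.03653.

[4] L. Innocenti, G. De Chiara, M. Paternostro, and R. Puebla, *Ultrafast critical ground state preparation via bang-bang protocols*, arXiv:2007.07381.

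[5] K. Gietka, F. Metz, T. Keller, and J. Li, Quantum **5**, 489 (2021), arXiv:2103.12939.

[6] J. Ferreiro-Vélez, P. García-Azorín, F. A. Cárdenas-López, and X. Chen, *Regularized counterdiabatic driving for the quantum Rabi model*, arXiv:2605.18237.

[7] S. Edmunds and O. Abah, *Time optimal quantum state engineering*, arXiv:2605.24781.

[8] J.-W. Yu, Y.-M. Yu, K.-X. Yan, J.-H. Lin, J. Song, Y.-H. Chen, and Y. Xia, *Critical states preparation with deep reinforcement learning*, arXiv:2603.09135.

[9] X. Chen, A. Ruschhaupt, S. Schmidt, A. del Campo, D. Guéry-Odelin, and J. G. Muga, Phys. Rev. Lett. **104**, 063002 (2010).

[10] U. Haeberlen and J. S. Waugh, Phys. Rev. **175**, 453 (1968).

[11] G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X **6**, 041067 (2016).

[12] R. Chao, D. Ding, A. Gilyén, C. Huang, and M. Szegedy, *Finding angles for quantum signal processing with machine precision*, arXiv:2003.02831.

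[13] K. Beauchard and E. Pozzoli, *Small-time approximate controllability of bilinear Schrödinger equations and diffeomorphisms*, arXiv:2410.02383.

[14] J. Hastrup, K. Park, R. Filip, and U. L. Andersen, *Unconditional preparation of squeezed vacuum from Rabi interactions*, arXiv:2010.12411.

[15] J. Hong, S. H. Kim, S. K. Min, and J. Huh, *Oscillator-qubit generalized quantum signal processing for vibronic models: a case study of uracil cation*, arXiv:2510.10495.

[16] Z. Yang, S. Jin, Z.-W. Liu, and X. Wang, *Near-optimal synthesis of non-Gaussian phase gates via qubit-oscillator Rabi control*, arXiv:2609.09132.

[17] J. Arbunich, F. Pusateri, I. M. Sigal, and A. Soffer, *Maximal speed of quantum propagation*, Lett. Math. Phys. **111**, 62 (2021).
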